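\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GmQ}{\mathbb{G}_{m,\mathbb{Q}}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Lp}{L^n_{\mathrm{pol}}}
\newcommand{\Index}{\mathsf{Index}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rot}{rot}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
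\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem*{nproblem}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[definition]{Remark}

\begin{document}

\title{Universality of the Index Map for Higher Loop Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a split reductive group $G$, the index map in algebraic $K$-theory produces higher central extensions of the $n$-fold loop group $G((t_1))\cdots((t_n))$. We prove a converse for all $n$ and all $G$, with rational coefficients. Up to extensions induced from constants, every extension of degree $n+1$ which is invariant under loop rotation is a combination of index extensions, these are classified by Weyl-invariant polynomials of degree $n+1$, and there are none in lower degrees. The same holds in every positive weight of $K$-theory. We deduce this from a computation of the motive of the classifying stack of the $n$-fold loop group.
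\end{abstract}

\maketitle

\section{Introduction}

We use motivic homotopy theory to determine which higher central extensions an iterated loop group admits. The model is the loop group of a simple, simply connected group $G$. Its representation theory rests on two facts: the Kac--Moody extension exists, and up to a choice of level it is the only one \cite{Gar80,PS86}.

For the $n$-fold loop group
\[
L^nG(R)=G\big(R((t_1))\cdots((t_n))\big),
\]
the first fact has a known analogue. Arkhipov--Kremnizer \cite{AK10}, Frenkel--Zhu \cite{FZ12} and Osipov--Zhu \cite{OZ16} constructed classes of degree $3$ for $n=2$. For general $n$, Saito's $K$-theory torsor \cite{Sai14} and the index map of Braunling--Groechenig--Wolfson \cite{BGW18,BGW21} attach to every representation of $G$ an extension of $L^nG$ by a shift of $K$-theory. Its determinant is a class of degree $n+1$. Frenkel and Zhu expected their classes to be governed by $H^6(BG)$, in the way that ordinary levels are governed by $H^4(BG)$. This suggests the following.

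\begin{nproblem}
Classify the higher central extensions of $L^nG$. In particular:
\begin{enumerate}
\item[(A)] Compute the cohomology of $BL^nG$.
\item[(B)] Single out the extensions of Kac--Moody type by an intrinsic property, and decide whether they are classified by $H^{2n+2}(BG)$.
\item[(C)] Decide whether all of them come from the index map.
\end{enumerate}
\end{nproblem}

We solve this problem with rational coefficients. Throughout, $n\ge1$, and $k$ is an infinite perfect field in which $-1$ is a sum of squares, for instance any algebraically closed field. As in Brylinski--Deligne \cite{BD01}, our groups live on the site of smooth $k$-schemes. Let $G$ be a split reductive $k$-group, with split maximal torus $T$, character and cocharacter lattices $X^*$ and $X_*$, and Weyl group $W$. We write
\[
P=\Sym(X^*\otimes\Qb)^W=\Qb[p_1,\ldots,p_r],\qquad \deg p_a=d_a.
\]
For $k=\mathbb{C}$, the homogeneous part $P_d$ is $H^{2d}(BG(\mathbb{C}),\Qb)$.

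Let $\GmQ=\Gm\otimes\Qb$. A class in $H^{q}(BL^nG,\GmQ)$ is a central extension of $L^nG$ by $B^{q-2}\GmQ$. We call it \emph{constant} if it comes from $k^\times\otimes H^q(BL^nG,\Qb)$. We call it \emph{rotation invariant} if it is fixed by the torus of substitutions $t_i\mapsto c_it_i$. Any extension on which one hopes to define energy operators must have this property. Finally, a class $z$ of degree $n+1$ has a \emph{level} $\kappa_z\colon X_*^{n+1}\to\Qb$. It records the higher commutator of the commuting loops $\lambda_0(a),\lambda_1(t_1),\ldots,\lambda_n(t_n)$ (Definition \ref{def:level}).

\begin{theorem}[Proposition \ref{prop:index} \& Theorem \ref{thm:class}]\label{thm:main}
Let $G$ be a split reductive group.
\begin{enumerate}
\item {\bf Degree}: For $q\le n$, every rotation invariant class in $H^q(BL^nG,\GmQ)$ is constant.
\item {\bf Classification}: The level of a rotation invariant class of degree $n+1$ is the polarization of an invariant polynomial. This gives an exact sequence
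\[
0\to k^\times\otimes H^{n+1}(BL^nG,\Qb)\to H^{n+1}(BL^nG,\GmQ)^{\rot}\to P_{n+1}\to0.
\]
\item {\bf Universality}: The index extension of a representation $\rho$ is rotation invariant and maps to $\pm\ch_{n+1}(\rho)$. Every rotation invariant class of degree $n+1$ is a rational combination of index extensions plus a constant class.
\end{enumerate}
\end{theorem}

The invariance hypothesis cannot be dropped. For $G=\SL_2$ and $n=3$, the classes of degree $4$ form a space of dimension $9$ modulo constants, and the index map accounts for a single line (Example \ref{ex:sl2}).

\begin{corollary}\label{cor:main}\mbox{}
\begin{enumerate}
\item The group $L^nG$ has a non-constant rotation invariant class of degree $n+1$ if and only if $P_{n+1}\ne0$.
\item The levels of the rotation invariant classes in $H^{n+1}(BL^nG,\Gm)$ form a lattice of full rank in $P_{n+1}$.
\item Up to a constant class, a rotation invariant class in $H^{n+1}(BL^nG,\GmQ)$ is invariant under all changes of coordinates.
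\end{enumerate}
\end{corollary}

The determinant is only the weight one part of the $K$-theory torsor. The Chern character gives classes $\Index_j(\rho)\in H^{n+2j}(BL^nG,\Qb(j))$ in all weights, and these are universal as well. The role of the constant classes is now played by the classes \emph{of lower weight}, which factor through Tate motives of weight less than $j$ (Definition \ref{def:lower}).

\begin{theorem}[Theorem \ref{thm:class}]\label{thm:K}
Let $j\ge1$. Modulo classes of lower weight, the rotation invariant classes in $H^m(BL^nG,\Qb(j))$ vanish for $m<n+2j$. For $m=n+2j$ they are spanned by the $\Index_j(\rho)$, and $\Index_j(\rho)\mapsto\ch_{n+j}(\rho)$ identifies them with $P_{n+j}$.
\end{theorem}

Both theorems rest on our answer to (A), which involves no invariance condition.

\begin{theorem}[Theorem \ref{thm:motive}]\label{thm:intromotive}
The rational motive of $BL^nG$ is
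\[
M(BL^nG)\simeq\Sym\Big(\bigoplus_{a=1}^r\ \bigoplus_{\substack{I\subset\{1,\ldots,n\}\\ |I|\le d_a}}\Qb(d_a-|I|)[2d_a-|I|]\Big).
\]
\end{theorem}

\begin{rmk}
We do not determine torsion, nor the exact lattice in Corollary \ref{cor:main}(2). Since our test schemes are smooth, we also do not see extensions which are non-trivial only over rings with nilpotents, such as the infinitesimal part of the Contou-Carr\`ere symbol.
\end{rmk}

\subsection*{Relation to Earlier Work}
Brylinski and Deligne \cite{BD01} classified the central extensions of $G$ by $K_2$, and Safronov \cite{Saf14} treated gerbal extensions of $G$ by $K_3$ in terms of invariant cubic forms. By transgression (cf.\ Kapranov--Vasserot \cite{KV07}), these yield extensions of $LG$ and of $L^2G$. Such results classify extensions of the finite-dimensional group. Our concern is the opposite inequality: an upper bound for the extensions of the loop group itself. For $G=\Gm$, related uniqueness statements for the higher Contou-Carr\`ere symbol are due to Gorchinskiy and Osipov \cite{GO15}.

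Theorem \ref{thm:intromotive} and its proof are modeled on the computation by Atiyah and Bott \cite[Section 2]{AB83} of the cohomology of a gauge group. The condition $|I|\le d_a$ has no topological counterpart. The comparison of formal and polynomial loops in Section \ref{sec:loops} is, for $n=1$, essentially due to Bachmann \cite{Bac19}. The rational homotopy type of $\SL_N$ was found by Asok--Fasel--Hopkins \cite{AFH22}. We use their theorem on spheres to treat all groups.

\subsection*{Outline of the Paper}
Section \ref{sec:prelim} fixes notation and states the results we quote. In Section \ref{sec:loops}, we show that iterated Laurent series may be replaced by Laurent polynomials. In Section \ref{sec:BG}, we show that $BG$ is rationally a product of motivic Eilenberg--Mac Lane spaces when $G$ is simply connected. This unstable statement is needed because the motive of a space does not determine the motive of its loop space. Section \ref{sec:motive} proves Theorem \ref{thm:intromotive}. In Section \ref{sec:KM}, we bound the rotation invariant classes from above, and show that the index map attains the bound.

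\section{Preliminaries}\label{sec:prelim}

\subsection{Higher Loop Groups}
We work with presheaves on smooth affine $k$-schemes of finite type. Sheaves, stalks and cohomology refer to the Nisnevich topology. For a presheaf of groups $H$, we denote its bar construction by $BH$. For a presheaf $F$, we set $\Sing F(R)=F(R[\Delta^\bullet])$, where $\Delta^\bullet$ is the algebraic cosimplicial simplex. The map $F\to\Sing F$ is an $\Ab^1$-equivalence, and $\Sing$ turns $\Ab^1$-homotopies into simplicial homotopies \cite[Section 2.3]{MV99}.

\begin{definition}
Let $F_n(R)=R((t_1))\cdots((t_n))$. The \emph{formal} and \emph{polynomial loop groups} of $G$ are
\[
L^nG(R)=G(F_n(R)),\qquad \Lp G(R)=G(R[t_1^{\pm1},\ldots,t_n^{\pm1}]).
\]
The substitutions $t_i\mapsto c_it_i$ define a map $\rot\colon\Gm^n\times BL^nG\to BL^nG$. A cohomology class is \emph{rotation invariant} if its pullbacks along $\rot$ and along the projection agree.
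\end{definition}

For smooth $R$, the rings $F_n(R)$ are regular and Noetherian. We need one fact about torsors.

\begin{theorem}[\v{C}esnavi\v{c}ius {\cite[Theorem 2.1(a)]{Ces22}}]\label{thm:ces}
Let $G$ be split reductive, and let $A_0$ be a $k$-algebra. A $G$-torsor on $\Ab^1_{A_0}$ which is trivial away from an $A_0$-finite closed subscheme is trivial.
\end{theorem}

\subsection{Motivic Spaces}
A \emph{motivic space} is an $\Ab^1$-invariant sheaf of spaces. We write $\pi_iX$ for the homotopy sheaves of a pointed motivic space, and use them to define connectivity. For an abelian sheaf $A$, the \emph{contraction} $A_{-1}$ is defined by $A(U\times\Gm)=A(U)\oplus A_{-1}(U)$.

\begin{theorem}[Morel {\cite[Theorems 5.46, 6.1 \& 6.13]{Mor12}}]\label{thm:morel}
Let $X$ be a pointed, connected motivic space with $\pi_1X$ abelian.
\begin{enumerate}
\item[(a)] The sheaves $\pi_iX$ are strictly $\Ab^1$-invariant.
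\item[(b)] The pointed mapping space $\Omega_{\Gm}X$ is connected, and $\pi_i\Omega_{\Gm}X=(\pi_iX)_{-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Asok--Hoyois--Wendt {\cite[Corollary 2.2.2, Theorems 2.3.5 \& 3.3.7]{AHW18}}]\label{thm:ahw}
Let $G$ be split, semisimple and simply connected, and let $X$ be the motivic localization of $BG$. For every smooth affine $U$, the map $B\Sing G(U)\to X(U)$ is an equivalence onto the component of the base point.
\end{theorem}

\subsection{Motives}
Let $\D$ be the $\infty$-category of $\Ab^1$-local complexes of sheaves of $\Qb$-vector spaces. A presheaf of spaces $X$ has a chain complex $C(X)\in\D$, the $\Ab^1$-localization of $\Qb[X]$. We write $C(\Gm)=\Qb\oplus\Tb$. Let $\DM$ be Voevodsky's category of effective motives with rational coefficients. There is an adjunction
\[
\gamma^*\colon\D\rightleftarrows\DM\colon\gamma_*,
\]
in which $\gamma_*$ forgets transfers. The functor $\gamma^*$ is symmetric monoidal, and both functors preserve colimits. We set $M(X)=\gamma^*C(X)$, so that $H^m(X,\Qb(j))=\Hom(M(X),\Qb(j)[m])$.

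We use the following standard facts \cite{MVW06,Voe10}. We have $\gamma^*\Tb=\Qb(1)[1]$ and $\gamma_*\Qb(1)=\GmQ[-1]$. The cohomology sheaves of $\Qb(j)$ vanish in degrees above $j$. The Tate twist is fully faithful, and $\Hom(M(w),\Qb(j)[i])=0$ for $M\in\DM$ and $w>j$.

\begin{theorem}\label{thm:spheres}
Let $q\ge2$.
\begin{enumerate}
\item[(a)] \emph{(Morel \cite[Theorem 3.37, Corollary 6.43]{Mor12})} The endomorphism ring of $\Tb^{\otimes q}$ is $GW(k)\otimes\Qb$. It equals $\Qb$, because $-1$ is a sum of squares.
\item[(b)] \emph{(Asok--Fasel--Hopkins \cite[Section 5]{AFH22})} The fundamental class $\Ab^q\setminus0\to K(\Zb(q),2q-1)$ is a rational $\Ab^1$-equivalence. In particular, it induces an equivalence on $C(-)$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def:lower}
A class in $H^m(X,\Qb(j))$ is \emph{of lower weight} if the map $M(X)\to\Qb(j)[m]$ factors through a direct sum of motives $\Qb(w)[i]$ with $w<j$. We denote the quotient by these classes by $\overline H^m(X,\Qb(j))$.
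\end{definition}

\begin{rmk}\label{rmk:lower}
The groups $\overline H$ are functorial in $X$. Suppose that classes $z_s\in H^{m_s}(X,\Qb(w_s))$, finitely many in each bidegree, are the components of an equivalence $M(X)\simeq\bigoplus_s\Qb(w_s)[m_s]$. There are no non-zero maps from higher to lower weights, so the $z_s$ of bidegree $(m,j)$ form a basis of $\overline H^m(X,\Qb(j))$. In this case the classes of lower weight in $H^{q+1}(X,\Qb(1))=H^q(X,\GmQ)$ form the direct summand $k^\times\otimes H^q(X,\Qb)$.
\end{rmk}

For $N\in\D$, the Dold--Kan correspondence gives a motivic space $\Omega^\infty N$ and a counit $C(\Omega^\infty N)\to N$.

\begin{lemma}\label{lemma:EM}
Let $N\in\D$ have homology sheaves in degrees $\ge1$, and let $Y=\Omega^\infty N$. There is an equivalence $C(Y)\simeq\bigoplus_{s\ge0}\Sym^sN$ with components $C(Y)\to C(Y)^{\otimes s}\to N^{\otimes s}\to\Sym^sN$.
\end{lemma}
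\begin{proof}
We first work with complexes of sheaves, before $\Ab^1$-localization. The complex $\Sym^sN$ is $s$-connective, and smooth schemes have finite cohomological dimension. So the sum of the $\Sym^sN$ is also their product, and the components define a map $\Qb[Y]\to\Sym N$. It is an equivalence on stalks, by the classical computation of the rational homology of Eilenberg--Mac Lane spaces. Now apply $\Ab^1$-localization, which is symmetric monoidal and preserves colimits.
\end{proof}

\section{Formal and Polynomial Loops}\label{sec:loops}
The result of this section holds integrally.

\begin{theorem}\label{thm:loops}
Let $G$ be split reductive. For every smooth $k$-algebra $R$, the map
\[
\Sing\Lp G(R)\to\Sing L^nG(R)
\]
is a weak equivalence of simplicial groups.
\end{theorem}
\begin{proof}
We complete one variable at a time. Fix $1\le i\le n$, let $t=t_i$ and $S=k[t_{i+1}^{\pm1},\ldots,t_n^{\pm1}]$, and consider the functors of $R$
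\[
A_0=F_{i-1}(R)\otimes_kS,\qquad A=A_0[t],\qquad \widehat A=F_{i-1}(R)[[t]]\otimes_kS.
\]
Then $\widehat A[1/t]=F_i(R)\otimes_kS$. It suffices to show, for each $i$, that $G(A[1/t])\to G(\widehat A[1/t])$ becomes a weak equivalence after applying $\Sing$.

We claim that the map of sets
\begin{equation}\label{cosets}
G(A[1/t])/G(A)\to G(\widehat A[1/t])/G(\widehat A)
\end{equation}
is bijective. It is injective because $A=A[1/t]\cap\widehat A$. Let $g\in G(\widehat A[1/t])$. The map $A\to\widehat A$ is flat and is an isomorphism modulo $t$. By formal gluing \cite{MB96}, we can use $g$ to glue the trivial torsors over $A[1/t]$ and $\widehat A$ to a $G$-torsor over $A$. This torsor has a section, by Theorem \ref{thm:ces}. Expressing the section in the two trivializations gives $g\in G(A[1/t])\cdot G(\widehat A)$, which proves the claim.

Apply \eqref{cosets} to the rings $R[\Delta^m]$. We see that $\Sing G(A[1/t])\to\Sing G(\widehat A[1/t])$ is a map of principal fibrations over the same base. On fibers it is $\Sing G(A)\to\Sing G(\widehat A)$. The substitution $t\mapsto st$ defines natural ring maps $A(R)\to A(R[s])$ and $\widehat A(R)\to\widehat A(R[s])$. These are $\Ab^1$-homotopies from evaluation at $t=0$ to the identity. So the inclusions of $\Sing G(A_0)$ into both fibers are homotopy equivalences, and the theorem follows.
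\end{proof}

\section{The Rational Homotopy Type of $BG$}\label{sec:BG}
The motive of $BG$ is easy to compute, but homotopy sheaves are controlled by the chain complex $C(BG)$, which a priori has no transfers. We show that the two agree.

\subsection{Transfers}
\begin{definition}
Let $\Ts\subset\D$ be the localizing subcategory generated by $\Qb$ and the $\Tb^{\otimes q}$ with $q\ge2$. It is closed under tensor products.
\end{definition}

\begin{lemma}\label{lemma:unit}
The unit $E\to\gamma_*\gamma^*E$ is an equivalence for all $E\in\Ts$.
\end{lemma}
\begin{proof}
It suffices to treat the generators, and the case $E=\Qb$ is clear. Let $q\ge2$ and $N=\gamma_*\Qb(q)[2q-1]$. The reduced chain complex of $\Ab^q\setminus0$ is $\Tb^{\otimes q}[q-1]$. By Theorem \ref{thm:spheres}(b) and Lemma \ref{lemma:EM},
\[
\Tb^{\otimes q}[q-1]\simeq\bigoplus_{s\ge1}\Sym^sN,
\]
and the projection to $\Sym^1N=N$ is the unit. The left side is indecomposable by Theorem \ref{thm:spheres}(a), and $N\ne0$. Hence the projection is an equivalence.
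\end{proof}

\begin{corollary}\label{cor:EM}
Let $N$ be a finite sum of motives $\Qb(w)[m]$ with $m>w\ge0$. Then $M(\Omega^\infty\gamma_*N)\simeq\Sym N$. Up to non-zero scalars, the components are the monomials in the fundamental classes.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma:EM}, it is enough to show that the counit $\gamma^*\gamma_*\Qb(w)\to\Qb(w)$ is an equivalence. For $w\ne1$, this follows from Lemma \ref{lemma:unit}. For $w=1$, the map $B\Gm\to\Omega^\infty\gamma_*\Qb(1)[2]$ is a rational homology equivalence on stalks. The composite
\[
M(B\Gm)\simeq\Sym\big(\gamma^*\gamma_*\Qb(1)[2]\big)\to\Sym\big(\Qb(1)[2]\big)
\]
is given by the powers of $c_1$, so it is an equivalence by the projective bundle formula. The second map is graded, and its part of degree one is the counit.
\end{proof}

\subsection{The Chain Complex of $G$}
The Bruhat decomposition builds $C(G)$ from the powers of $\Tb$ (cf.\ \cite{Big12,Wen10}). We need to know that the cells of weight one cancel.

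\begin{proposition}\label{prop:cells}
If $G$ is split, semisimple and simply connected, then $C(G)\in\Ts$.
\end{proposition}
\begin{proof}
Let $B^\pm$ be opposite Borel subgroups containing $T$. Let $s_1,\ldots,s_r$ be the simple reflections, $\omega_i$ the fundamental weights, and $\varphi_i\colon\SL_2\to G$ the root homomorphisms. The cell $B^-wB^+$ has codimension $\ell(w)$, and is the product of $T\dot w$ with an affine space. In particular, all vector bundles on it are trivial. Let
\[
G^\circ=B^-B^+\sqcup\bigsqcup_iB^-s_iB^+.
\]
By homotopy purity \cite[Theorem 3.2.23]{MV99}, the cofiber of $C(G^\circ)\to C(G)$ is an iterated extension of objects $C(T)\otimes\Tb^{\otimes\ell}[\ell]$ with $\ell\ge2$. These lie in $\Ts$, since $C(T)=(\Qb\oplus\Tb)^{\otimes r}$. Thus $C(G)\in\Ts$ if and only if $C(G^\circ)\in\Ts$.

The group $H=\SL_2^r$ has $C(H)=(\Qb\oplus\Tb^{\otimes2}[1])^{\otimes r}\in\Ts$, so $C(H^\circ)\in\Ts$. We now show that the map of varieties
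\[
m\colon H\to G,\qquad(g_1,\ldots,g_r)\mapsto\varphi_1(g_1)\cdots\varphi_r(g_r)
\]
induces an equivalence $C(H^\circ)\simeq C(G^\circ)$.

Let $\Delta_i(g)=\langle v_i^*,gv_i\rangle$ be the matrix coefficient of the highest weight vector in the Weyl module of $\omega_i$. On $B^-wB^+$, it is invertible if $w\omega_i=\omega_i$, and zero otherwise. So $B^-B^+$ is the locus where no $\Delta_i$ vanishes, and $B^-s_iB^+$ is the locus where only $\Delta_i$ vanishes. For $l\ne i$, the group $\varphi_l(\SL_2)$ fixes $v_i$ and $v_i^*$. Hence $m^*\Delta_i$ is the upper left entry of $g_i$.

It follows that $m^{-1}(G^\circ)=H^\circ$, compatibly with the strata. Because $m^*\Delta_i$ vanishes to order one, so does $\Delta_i$. These functions therefore trivialize the normal bundles of the divisors on both sides in a compatible way. By purity, it remains to see that $m$ is an $\Ab^1$-equivalence on each stratum.

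Each stratum retracts onto a coset of the maximal torus, and $m$ respects these cosets. On the open stratum, the resulting map $\Gm^r\to T$ is given by the simple coroots $\alpha_1^\vee,\ldots,\alpha_r^\vee$. On the $i$-th divisor, it is given by
\[
\alpha_1^\vee,\ldots,\alpha_i^\vee,\ s_i\alpha_{i+1}^\vee,\ldots,s_i\alpha_r^\vee.
\]
Both lists are bases of $X_*$, as $G$ is simply connected. So these maps are isomorphisms.
\end{proof}

\subsection{The Space $BG$}
Set $N=\bigoplus_a\Qb(d_a)[2d_a]$ and $Y=\Omega^\infty\gamma_*N$. The next lemma is well known (cf.\ \cite{EG97}).

\begin{lemma}\label{lemma:MBG}
Let $G$ be split reductive. Restriction to $T$ identifies $\bigoplus_dH^{2d}(BG,\Qb(d))$ with $P$. The map $p\colon BG\to Y$ given by $p_1,\ldots,p_r$ induces an equivalence $M(BG)\simeq M(Y)$.
\end{lemma}
\begin{proof}
Choose a homogeneous basis $\{h\}$ of $\Sym(X^*\otimes\Qb)$ over $P$. It maps to a basis of the rational Chow ring of $G/B^+$. Up to $\Ab^1$-equivalence, $BT\to BG$ is a locally trivial bundle with cellular fiber $G/B^+$. So the Leray--Hirsch theorem gives
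\[
M(BT)\simeq\bigoplus_hM(BG)(\deg h)[2\deg h].
\]
Thus $M(BG)$ is a retract of $M(BT)$, and is a sum of motives $\Qb(d)[2d]$. Moreover, $\bigoplus_dH^{2d}(BG,\Qb(d))$ is a subring of $P$ over which $\{h\}$ is still a basis, so it equals $P$. The last claim now follows from Corollary \ref{cor:EM}.
\end{proof}

\begin{theorem}\label{thm:BG}
Let $G$ be split, semisimple and simply connected, and let $X$ be the motivic localization of $BG$. Then $X$ and $Y$ are simply connected, and $p$ induces isomorphisms $\pi_iX\otimes\Qb\cong\pi_iY$.
\end{theorem}
\begin{proof}
For a local ring $R$, the group $G(R)$ is generated by root subgroups. So $X$ is simply connected by Theorem \ref{thm:ahw}. The space $Y$ is simply connected because all $d_a\ge2$.

The complex $C(X)$ is a colimit of tensor powers of $C(G)$, so it lies in $\Ts$ by Proposition \ref{prop:cells}. By Lemma \ref{lemma:unit}, we have $\gamma_*N=\bigoplus_a\Tb^{\otimes d_a}[d_a]$. Hence $C(Y)=\Sym(\gamma_*N)$ lies in $\Ts$ too. The map $C(X)\to C(Y)$ becomes an equivalence after applying $\gamma^*$, by Lemma \ref{lemma:MBG}. By Lemma \ref{lemma:unit}, it is itself an equivalence.

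Let $F$ be the fiber of $X\to Y$. It is a connected motivic space, and $\pi_1F$ is abelian, being a quotient of $\pi_2Y$. Suppose that some $\pi_iF\otimes\Qb$ is non-zero, and take $i$ minimal. By the rational Hurewicz theorem on stalks, this sheaf is the lowest homology sheaf of the cofiber $Q$ of $\Qb[X]\to\Qb[Y]$. We obtain a non-zero map $Q\to(\pi_iF\otimes\Qb)[i+1]$. Its target is $\Ab^1$-local by Theorem \ref{thm:morel}(a). But we have just shown that the $\Ab^1$-localization of $Q$ vanishes, which is a contradiction.
\end{proof}

\section{The Motive of a Higher Loop Group}\label{sec:motive}
Let $G$ be split reductive. Let $\theta_i\in H^1(\Gm^n,\Qb(1))$ be the class of the unit $t_i$, and let $\theta_I$ be the ordered product over $I\subset\{1,\ldots,n\}$. Evaluation of loops is a map $\ev\colon\Gm^n\times B\Lp G\to BG$. Since $M(\Gm^n)=\bigoplus_I\Qb(|I|)[|I|]$, there is a unique expansion
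\begin{equation}\label{transgression}
\ev^*p_a=\sum_{|I|\le d_a}\theta_I\,x_{a,I},\qquad x_{a,I}\in H^{2d_a-|I|}\big(B\Lp G,\Qb(d_a-|I|)\big).
\end{equation}
By Theorem \ref{thm:loops}, we have $M(B\Lp G)\simeq M(BL^nG)$, so we may regard the $x_{a,I}$ as classes on $BL^nG$. Set
\[
N_n=\bigoplus_a\bigoplus_{|I|\le d_a}\Qb(d_a-|I|)[2d_a-|I|],\qquad Y_n=\Map(\Gm^n,Y)=\Omega^\infty\gamma_*N_n.
\]

\begin{theorem}\label{thm:motive}
The monomials in the $x_{a,I}$ give an equivalence $M(BL^nG)\simeq\Sym N_n$.
\end{theorem}
\begin{proof}
The space $Y_n$ is $\Ab^1$-invariant, so the $x_{a,I}$ define a map
\[
x_G\colon B\Sing\Lp G\to Y_n.
\]
By Corollary \ref{cor:EM}, it suffices to show that $x_G$ is a rational homology equivalence on stalks. This does not depend on the generators $p_a$, because a change of generators induces a self-equivalence of $Y$. Fix a henselian local ring $R$ of a smooth scheme. For a group $H$, write
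\[
\mathbf{H}=H\big(R[\Delta^\bullet][t_1^{\pm1},\ldots,t_n^{\pm1}]\big)
\]
for the stalk of $\Sing\Lp H$.

\emph{Step 1: $G$ is semisimple and simply connected.} Let $Z$ be a simply connected motivic space. The fibration $\Omega_{\Gm}Z\to\Map(\Gm,Z)\to Z$ has a section. By Theorem \ref{thm:morel}(b), the space $\Map(\Gm,Z)$ is simply connected, with homotopy sheaves $\pi_iZ\oplus(\pi_iZ)_{-1}$. Contraction commutes with rationalization. So Theorem \ref{thm:BG} and induction show that $\Map(\Gm^n,X)\to Y_n$ is a rational equivalence of simply connected spaces on stalks. Since $\Map(\Gm^n,X)$ is connected, its stalk is $B\mathbf{G}$ by Theorem \ref{thm:ahw}.

\emph{Step 2: $G$ is a torus.} We may assume that $G=\Gm$. Then $\mathbf{G}$ is the discrete abelian group $R^\times\times\Zb^n$, and the stalk of $x_G$ is $B\mathbf{G}\to B(\mathbf{G}\otimes\Qb)$.

\emph{Step 3: the derived group $G'$ is simply connected.} The map to the torus $S=G/G'$ has a section, so $B\mathbf{G}\to B\mathbf{S}$ has fiber $B\mathbf{G}'$. The ring $P$ is the tensor product of the invariant rings of $G'$ and $S$, and we choose its generators accordingly. Write $Y_n'$ for the space attached to $G'$. We obtain a map $B\mathbf{G}\to Y'_n(R)\times B\mathbf{S}$ over $B\mathbf{S}$. By Step 1, it is a rational homology equivalence on fibers, and hence on total spaces. Now apply Step 2 to $S$.

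\emph{Step 4: the general case.} Choose a central extension $1\to S\to\widetilde G\to G\to1$ by a split torus, such that $\widetilde G$ has simply connected derived group. Choose a homomorphism $\widetilde G\to S'$ to a split torus which restricts to an isogeny on $S$. The rings $R[\Delta^m][t_1^{\pm1},\ldots,t_n^{\pm1}]$ have trivial Picard group, so $1\to\mathbf{S}\to\widetilde{\mathbf{G}}\to\mathbf{G}\to1$ is exact. Consider the map
\[
B\widetilde{\mathbf{G}}\to B\mathbf{G}\times B\mathbf{S}'
\]
over $B\mathbf{G}$. On fibers it is $B\mathbf{S}\to B\mathbf{S}'$, so it is a rational homology equivalence. The isogeny $\widetilde G\to G\times S'$ identifies the invariant rings, so composing this map with $x_G\times x_{S'}$ gives $x_{\widetilde G}$. By Step 3, $x_G\times x_{S'}$ is a rational homology equivalence. So is its retract $x_G$.
\end{proof}

\begin{definition}
Let $\Ac$ be the free graded-commutative $\Qb$-algebra on the $x_{a,I}$. We give $x_{a,I}$ \emph{weight} $d_a-|I|$ and \emph{length} $|I|$, and write $\Ac_j^\ell$ for the part of weight $j$ and length $\ell$.
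\end{definition}

The space $\Ac^\ell_j$ is finite-dimensional and sits in cohomological degree $2j+\ell$. Remark \ref{rmk:lower} now gives the following.

\begin{corollary}\label{cor:cohomology}
We have $\overline H^{2j+\ell}(BL^nG,\Qb(j))=\Ac_j^\ell$. In weights zero and one,
\[
H^q(BL^nG,\Qb)=\Ac_0^q,\qquad H^q(BL^nG,\GmQ)=\Ac_1^{q-1}\oplus(k^\times\otimes\Ac_0^q).
\]
\end{corollary}

\section{Higher Kac--Moody Extensions}\label{sec:KM}
Throughout this section, we fix a weight $j\ge1$.

\subsection{The Level}
Cocharacters $\lambda=(\lambda_0,\ldots,\lambda_n)$ of $T$ define a homomorphism
\[
f_\lambda\colon\Gm\times\Zb^n\to L^nG,\qquad(a,m)\mapsto\lambda_0(a)\lambda_1(t_1)^{m_1}\cdots\lambda_n(t_n)^{m_n}.
\]
Let $u=c_1\in H^2(B\Gm,\Qb(1))$, and let $e_1,\ldots,e_n$ be the standard basis of $H^1(B\Zb^n,\Qb)$. The space $\overline H^{n+2j}(B\Gm\times B\Zb^n,\Qb(j))$ is the line spanned by $u^je_1\cdots e_n$.

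\begin{definition}\label{def:level}
The \emph{level} of $z\in H^{n+2j}(BL^nG,\Qb(j))$ is the function $\kappa_z\colon X_*^{n+1}\to\Qb$ such that
\[
f_\lambda^*z=\kappa_z(\lambda)\,u^je_1\cdots e_n
\]
modulo lower weight. The \emph{polarization} of $f\in P_{n+j}$ is the function $\lambda\mapsto(\partial_{\lambda_1}\cdots\partial_{\lambda_n}f)(\lambda_0)$.
\end{definition}

The level depends only on the image of $z$ in $\overline H$. A polynomial is determined by its polarization, as one sees by taking all $\lambda_i$ equal.

\subsection{The Index Classes}
Let $R$ be a smooth $k$-algebra. Localization and d\'evissage give boundary maps
\[
\partial_i\colon K(F_i(R))\to\Sigma K(F_{i-1}(R)).
\]
By \cite[Theorem 1.6]{BGW18}, the map $-\partial_i$ regards an $F_i(R)$-module as a Tate $F_{i-1}(R)$-module and applies the index map. So a representation $\rho\colon G\to\GL_N$ has an iterated index map
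\begin{equation}\label{iterated}
BL^nG(R)\to B\GL_N(F_n(R))\to\Omega^\infty K(F_n(R))\xrightarrow{(-1)^n\partial_1\cdots\partial_n}\Omega^\infty\Sigma^nK(R).
\end{equation}

\begin{definition}
Composing \eqref{iterated} with the graded determinant $K\to\Pic^{\Zb}$, and with the symmetric monoidal functor $(\mathcal{L},m)\mapsto\mathcal{L}^{\otimes2}$, gives a class in $H^{n+1}(BL^nG,\Gm)$. The \emph{index extension} $\Index_1(\rho)$ is one half of its image in $H^{n+1}(BL^nG,\GmQ)$.

For $j\ge2$, we define $\Index_j(\rho)\in H^{n+2j}(BL^nG,\Qb(j))$ by composing \eqref{iterated} with the Chern character $\ch_j\colon K\to\Qb(j)[2j]$, which is a map of spectra \cite{Rio10}.
\end{definition}

The square only serves to remove the sign in the symmetry of $\Pic^{\Zb}$.

\begin{definition}
Let $S$ be a smooth $k$-algebra. A \emph{change of coordinates} over $S$ is an automorphism of the $R$-algebra $F_n(R)$, natural in $S$-algebras $R$ which are smooth over $k$, with the following property. If $n>0$, it preserves the subring $F_{n-1}(R)[[t_n]]$ and the ideal $(t_n)$, and induces a change of coordinates on the quotient $F_{n-1}(R)$.
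\end{definition}

Loop rotation is a change of coordinates over $\Gm^n$. We write $\ch_d(\rho)=\sum_\mu\mu^d/d!\in P_d$, where $\mu$ runs over the weights of $\rho$ with multiplicity.

\begin{proposition}\label{prop:index}
The class $\Index_j(\rho)$ is invariant under all changes of coordinates, and so is the integral class defining $\Index_1(\rho)$. Up to a sign independent of $\rho$, the level of $\Index_j(\rho)$ is the polarization of $\ch_{n+j}(\rho)$.
\end{proposition}
\begin{proof}
Consider pairs $(A,J)$, with $J$ an invertible ideal, and with $A$ and $A/J$ regular Noetherian. The localization sequence and the d\'evissage equivalence are functorial for ring maps $A\to A'$ with $JA'=J'$. So each $\partial_i$ intertwines a change of coordinates on $F_i(R)$ with the induced one on $F_{i-1}(R)$, naturally in $R$. The induced automorphism of $F_0(R)=R$ is the identity. This proves the first claim.

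For the second, start with $G=\Gm$, $\rho=\mathrm{id}$ and all $\lambda_i=\mathrm{id}$. The map
\[
B\Gm(R)\times(S^1)^n\to\Omega^\infty K(F_n(R))
\]
classifies a tensor product of lines. It is therefore the product, in the ring spectrum $K$, of the tautological class $[\mathcal{L}]$ with the $n$ loops given by the units $t_i$. Its component on the top cell of $(S^1)^n$ is $[\mathcal{L}]\cdot\{t_1,\ldots,t_n\}$. Now $\partial_i$ is $K(F_{i-1}(R))$-linear and sends $\{t_i\}$ to $\pm1$. Hence \eqref{iterated} sends this component to $\pm[\mathcal{L}]$, whose $j$-th Chern character is $\pm u^j/j!$.

In general, $f_\lambda$ factors through $L^nT$, where $\rho$ is a sum of characters $\mu$, and $\Index_j$ is additive. The map $\mu\circ f_\lambda$ is obtained from the previous case by the endomorphism of $\Gm\times\Zb^n$ with exponents $\langle\mu,\lambda_i\rangle$. So the level is
\[
\pm\sum_\mu\frac{\langle\mu,\lambda_0\rangle^j}{j!}\langle\mu,\lambda_1\rangle\cdots\langle\mu,\lambda_n\rangle=\pm\big(\partial_{\lambda_1}\cdots\partial_{\lambda_n}\ch_{n+j}(\rho)\big)(\lambda_0).\qedhere
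\]
\end{proof}

\subsection{Loop Rotation}
To describe the action of $\rot$, we rewrite $\Ac$. Let $V$ be the super vector space over $\Qb$ with one even basis vector $v_0$ and odd basis vectors $v_1,\ldots,v_n$. Symmetric powers and derivations follow the Koszul sign rule. We identify the span of the $x_{a,I}$, for fixed $a$, with $\Sym^{d_a}V$ by requiring
\begin{equation}\label{super}
\sum_{|I|\le d_a}\theta_I\,x_{a,I}=(v_0+\theta_1v_1+\cdots+\theta_nv_n)^{d_a}.
\end{equation}
Then $x_{a,I}$ is a non-zero multiple of $v_0^{d_a-|I|}v_I$, and
\[
\Ac=\Sym\Big(\bigoplus_a\Sym^{d_a}V\Big).
\]
The weight counts the letters $v_0$, and the length counts the odd letters. Let $D_i$ be the odd endomorphism of $V$ which sends $v_0$ to $v_i$ and kills $v_1,\ldots,v_n$. It acts by the Leibniz rule on tensor powers of $V$, and on $\Ac$.

\begin{lemma}\label{lemma:rot}
Every class in $\Ac_0$ is rotation invariant. If $z\in H^{2j+\ell}(BL^nG,\Qb(j))$ is rotation invariant, then its image $\overline z\in\Ac_j^\ell$ is killed by $D_1,\ldots,D_n$.
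\end{lemma}
\begin{proof}
We may work with polynomial loops. Let $\sigma_i\in H^1(\Gm^n,\Qb(1))$ be the class of the coordinate $c_i$ on the rotation torus. Evaluating a rotated loop at $t$ is the same as evaluating the loop at $ct$. So \eqref{transgression} gives
\[
\sum_I\theta_I\rot^*x_{a,I}=\sum_I(\theta+\sigma)_I\,x_{a,I}.
\]
For $|I|=d_a$, this says that $\rot^*x_{a,I}=x_{a,I}$, which is the first claim.

In \eqref{super}, replacing $\theta$ by $\theta+\sigma$ amounts to replacing $v_0$ by $v_0+\sum_i\sigma_iv_i$. Since $\rot^*$ is multiplicative, every $x\in\Ac$ satisfies
\[
\rot^*x=x+\sum_i\sigma_iD_ix+\sum_{|J|\ge2}\sigma_Jy_J
\]
for some $y_J\in\Ac$. By Theorem \ref{thm:motive} and Remark \ref{rmk:lower}, the products of the $\sigma_J$ with the monomials of $\Ac$ form a basis of $\overline H(\Gm^n\times BL^nG)$. Taking $x=\overline z$ and comparing the coefficients of $\sigma_i$ gives the second claim.
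\end{proof}

\begin{lemma}\label{lemma:words}
Consider the joint kernel of $D_1,\ldots,D_n$ on the part of $V^{\otimes(j+\ell)}$ of weight $j\ge1$. It vanishes for $\ell<n$, and has dimension at most one for $\ell=n$.
\end{lemma}
\begin{proof}
The words in the letters $v_0,\ldots,v_n$ form a basis of the tensor power. The $D_i$ are homogeneous for the grading by the number of occurrences of each letter. So it suffices to consider a homogeneous element $z=\sum_wc_w\,w$ of the kernel.

Suppose that $v_i$ does not occur in $z$. Each word $w$ contains $v_0$, as $j\ge1$. Replace one occurrence of it by $v_i$. The resulting word has coefficient $\pm c_w$ in $D_iz$, so $z=0$. Hence every odd letter occurs in a non-zero $z$. This forces $\ell\ge n$, and for $\ell=n$ each odd letter occurs exactly once.

In the latter case, let $w'$ be obtained from $w$ by exchanging $v_i$ with one occurrence of $v_0$. The word which has $v_i$ in both positions, and agrees with $w$ elsewhere, has coefficient $\pm c_w\pm c_{w'}$ in $D_iz$. So $c_w$ determines $c_{w'}$. Any two words are connected by such exchanges. Indeed, they realize every transposition of an odd letter with $v_0$, and a transposition of two odd letters is a product of three of them. Thus $z$ is determined by a single coefficient.
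\end{proof}

\begin{proposition}\label{prop:bound}
The joint kernel of $D_1,\ldots,D_n$ on $\Ac_j^\ell$ vanishes for $\ell<n$. For $\ell=n$, its dimension is at most $\dim P_{n+j}$.
\end{proposition}
\begin{proof}
The algebra $\Ac$ is the direct sum, over the monomials $p_1^{m_1}\cdots p_r^{m_r}$ of $P$, of the subspaces
\[
\bigotimes_a\Sym^{m_a}\big(\Sym^{d_a}V\big).
\]
These are stable under the $D_i$. Such a subspace meets $\Ac_j^\ell$ only if the monomial has degree $j+\ell$. It is then the space of coinvariants of $V^{\otimes(j+\ell)}$ under a subgroup of the symmetric group. Permutations commute with the $D_i$, and we are in characteristic zero. So the subspace is a direct summand of $V^{\otimes(j+\ell)}$, compatibly with the weight and the $D_i$. Now apply Lemma \ref{lemma:words} to each monomial.
\end{proof}

\subsection{The Classification}
\begin{theorem}\label{thm:class}
Let $Z^m\subset\overline H^m(BL^nG,\Qb(j))$ be the image of the rotation invariant classes.
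\begin{enumerate}
\item[(a)] For $m<n+2j$, we have $Z^m=0$.
\item[(b)] The level is an isomorphism from $Z^{n+2j}$ onto the space of polarizations of elements of $P_{n+j}$. The classes $\Index_j(\rho)$ span $Z^{n+2j}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{cor:cohomology}, Lemma \ref{lemma:rot} and Proposition \ref{prop:bound} give (a), as well as the inequality
\[
\dim Z^{n+2j}\le\dim P_{n+j}.
\]
The characters of representations of $G$ span $\Zb[X^*]^W$, and the powers $\mu^{n+j}$ span $\Sym^{n+j}(X^*\otimes\Qb)$. Hence the $\ch_{n+j}(\rho)$ span $P_{n+j}$. By Proposition \ref{prop:index}, the span of the $\Index_j(\rho)$ lies in $Z^{n+2j}$, and the level maps it onto the space of all polarizations. That space has dimension $\dim P_{n+j}$. Together with the inequality, this proves (b).
\end{proof}

This proves Theorem \ref{thm:K}. For $j=1$, the classes of lower weight are the constant classes, by Remark \ref{rmk:lower}. They are rotation invariant by Lemma \ref{lemma:rot}. So we also obtain Theorem \ref{thm:main}.

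\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) follows from Theorem \ref{thm:main}(2). Part (3) follows from Theorem \ref{thm:main}(3) and Proposition \ref{prop:index}.

For (2), let $z\in H^{n+1}(BL^nG,\Gm)$. Then $\kappa_z(\lambda)$ is the K\"unneth component of $f_\lambda^*z$ in
\[
H^1(B\Gm,\Gm)\otimes H^n(B\Zb^n,\Zb)=\Zb.
\]
So the levels of rotation invariant integral classes are integral multilinear forms, and they form a finitely generated group. This group contains the levels of the classes $2\,\Index_1(\rho)$, so it has full rank.
\end{proof}

\subsection{Examples}
\begin{example}
Let $G$ be simple and simply connected. For $n=1$, Corollary \ref{cor:cohomology} gives $H^2(BLG,\GmQ)=\Qb$, which is the uniqueness of the Kac--Moody extension.

For $n=2$, it gives
\[
H^2(BL^2G,\GmQ)=\Qb^2\oplus(k^\times\otimes\Qb),\qquad H^3(BL^2G,\GmQ)\cong P_3.
\]
The two ordinary central extensions come from the quadratic invariant, one for each loop direction. Rotation in the other direction changes each of them by a constant class. This is the sense in which the anomaly moves from degree $2$ to degree $3$.
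\end{example}

\begin{example}\label{ex:sl2}
Let $G=\SL_2$ and $n=3$. The algebra $\Ac$ has three odd generators $x_i$ of weight one, and three even generators $x_{il}$ of weight zero. Hence
\[
H^4(BL^3\SL_2,\GmQ)=\Qb^9\oplus(k^\times\otimes\Qb)^6.
\]
Since $\dim P_4=1$, the rotation invariant classes in $\Qb^9$ form a line. It is spanned by
\[
x_1x_{23}-x_2x_{13}+x_3x_{12},
\]
as this element is killed by the $D_i$. Up to a constant class, the index extension of the standard representation is a non-zero multiple of it.
\end{example}

\end{document}
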